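\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{Short branches of periodic orbits and stable blue sky catastrophes
in convex Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every regular energy level of a strongly convex Hamiltonian carries a periodic
orbit. It is shown that these orbits cannot in general be reached by continuation
of the normal modes. For every $n\ge6$, we construct a strongly convex Hamiltonian
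with $n$ degrees of freedom whose $n$ global Lyapunov branches all stay in an
arbitrarily small ball, while the minimal period is unbounded on each of them. The
property is stable and occurs for polynomial Hamiltonians. The underlying blue sky
catastrophe of Reeb flows survives all $C^0$-small perturbations of the vector
fields. This disproves the Reeb sky catastrophe conjecture of Savelyev.
\end{abstract}

\section{Introduction}

By Lyapunov's center theorem, each non-resonant normal mode at a minimum of a
Hamiltonian generates a family of small periodic orbits. The global Hopf
bifurcation theorem of Alexander and Yorke \cite{AY} (see also \cite{CM,MY})
extends this family to a connected branch which is unbounded or returns to an
equilibrium. Since the period is one of the coordinates on the branch, the theorem
gives no information on its \emph{length}, that is, on the range of amplitudes
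which it covers. Hooton, Balanov and Rachinskii \cite{HBR} bounded this length from
below for Hopf branches of systems in which the linear part dominates the
nonlinearity. Without such an assumption, the period may become infinite at a
finite amplitude, even far from all equilibria. This is the blue sky catastrophe
\cite{F52,TS}. It also occurs in Hamiltonian systems, as the examples of energy
levels without periodic orbits show \cite{Gi}.

There are good reasons to expect that convexity excludes it. The energy levels of
a convex Hamiltonian are of contact type, and each of them carries a periodic orbit
\cite{R,W}. Moreover, along a family of periodic orbits the derivative of the
action with respect to the energy is the period, and on a compact range of regular
energies the period is comparable to the action. By Gronwall's inequality, the
period therefore stays bounded on any family along which the energy has finite
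variation \cite{FK,S17}.

What remains is the possibility of infinitely many turning points. Fuller
\cite{F67} asked for geometric conditions which rule out blue sky catastrophes.
Savelyev \cite[Conjecture~1]{S17} conjectured that, for a homotopy of Reeb vector
fields on a compact contact manifold, any catastrophe can be removed by a
$C^0$-small change of the homotopy with fixed ends. He showed that the conjecture
would give existence results for Reeb orbits by continuation. It is restated as the
\emph{Reeb sky catastrophe conjecture} in \cite{S26}.

We show that the conjecture is false, already for strongly convex hypersurfaces in
$\R^{12}$, and that the catastrophe can absorb all normal modes of a convex
Hamiltonian at once. Thus convexity guarantees no positive length at all for the
Lyapunov branches. All the orbits involved are simple, so it is the minimal period
that blows up.

The construction uses a saddle periodic orbit and a closed curve of orbits
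homoclinic to it. A periodic orbit which follows this curve once around gains $n$
turns near the saddle, and so it winds on forever over a bounded interval of
energies. This resembles homoclinic snaking \cite{WC,B}, and our model of a
tangency is the classical one of \cite{GS}. The difficulty is to produce the gain
within the convex class. We use the fact that the convexity condition on a set of
orbits is additive under direct sums. This allows us to pass between two
parametrizations of the same set which count the turns differently. The resulting
change of the Maslov index would normally create side branches, and we absorb it in
pairs of turning points. Our extension lemma is a version of a theorem of Ghomi
\cite{Gh}. The control of linearized flows is in the spirit of Franks' lemma
\cite{Fr} and of the theory of positive symplectic paths \cite{LM}.

Section~\ref{prelim} recalls the Fuller index and fixes the terminology. The
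results are stated in Section~\ref{main} and proved in Section~\ref{proof}.
Section~\ref{examples} gives three applications.

\section{Preliminaries}\label{prelim}

\subsection{The Fuller index}

Let $X=(X_\lambda)_{\lambda\in[0,1]}$ be a smooth family of nowhere vanishing
vector fields on a closed manifold. Denote by $\mathcal O(X)$ the locally compact
space of triples $(\lambda,z,T)$ such that $T>0$ is a period of the trajectory of
$X_\lambda$ through $z$. A triple is \emph{simple} if $T$ is the minimal period.
The \emph{monodromy} $M$ of a closed orbit is its linearized return map. We use the
following properties of the Fuller index \cite{F67}.

\medskip\noindent
\textbf{(A1) (Homotopy)} If $\mathcal C\subset\mathcal O(X)$ is compact and open,
then its slices at $\lambda=0$ and $\lambda=1$ have the same index.

\medskip\noindent
\textbf{(A2) (Normalization)} The index of a finite, possibly empty, collection of
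simple orbits with $\det(\Id-M)\neq0$ is the sum of the signs of these
determinants.

\medskip
Following \cite{S17}, $X$ has a \emph{sky catastrophe} if some element of
$\mathcal O(X)$ with $\lambda=0$ lies in no open and closed subset on which $T$ is
bounded.

\subsection{Regular arcs of orbits}\label{regular}

We identify $\R^{2n}$ with $\C^n$, with the real inner product
$\langle\cdot,\cdot\rangle$ and the symplectic form
$\omega(a,b)=\langle ia,b\rangle$. A smooth function is \emph{strongly convex} if
its Hessian is at least $c\,\Id$ everywhere, for some $c>0$. It is
\emph{admissible} if, in addition, its minimum is negative. By the \emph{orbits} of
an admissible function $f$ we mean the trajectories of $\dot z=i\nabla f(z)$ on
$\{f=0\}$. A \emph{path} is a smooth family $f_\lambda$ of admissible functions,
with a common $c$, over a compact interval. When paths are concatenated, they are
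first made stationary near their ends.

A \emph{saddle} is a simple closed orbit whose monodromy has only positive
eigenvalues different from $1$. Consider a simple closed orbit of $f_{\lambda_0}$,
or an orbit homoclinic to a saddle, and a small section through one of its points.
Nearby orbits of the same kind are the solutions of $2n-2$ equations in $2n-2$
unknowns and the parameter $\lambda$. In the first case these equations describe a
fixed point of the return map. In the second they describe an intersection of
pieces of the unstable and stable manifolds, whose tangent spaces in the section
are Lagrangian subspaces $L^u$ and $L^s$.

A solution is \emph{nondegenerate} if the derivative of the equations with respect
to the unknowns is invertible. It is \emph{regular} if the full derivative,
including $\lambda$, is onto. Near a regular solution, all the solutions form a
single smooth curve. A \emph{regular arc} is a compact arc of regular solutions
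which has a nondegenerate endpoint over each end of the parameter interval and no
other point over these ends. It need not be a graph over $\lambda$.

The \emph{sign} of a nondegenerate closed orbit is that of $\det(\Id-M)$. For a
homoclinic orbit, orient the unstable and stable spaces of the saddle so that their
sum has the symplectic orientation, and transport these orientations along the
invariant manifolds. The sign is then that of $L^u\oplus L^s$. It does not depend
on the choice made.

We call a homoclinic orbit \emph{split} if it is nondegenerate. We call a closed
orbit split if $M$ is symplectically conjugate either to a direct sum of planar
rotations different from the identity, or to a direct sum of blocks
$\diag(a_j,1/a_j)$ with real $a_j$, $|a_j|>1$.

\section{Main result}\label{main}

Consider the system
\begin{equation}\label{ham}
\dot z=i\nabla H(z),\qquad z\in\C^n,
\end{equation}
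near a critical point $z=0$. After a linear symplectic change of variables, a
positive definite quadratic part of $H$ has the form
\begin{equation}\label{Q}
Q(z)=\tfrac12\sum_{j=1}^n\beta_j|z_j|^2,\qquad \beta_j>0 .
\end{equation}
We assume the non-resonance condition of Lyapunov's theorem:

\medskip\noindent
\textbf{(P)} $\beta_k/\beta_j\notin\Z$ for $k\ne j$.

\begin{definition}
Let $\mathcal F$ be the closure in $\C^n\times(0,\infty)$ of the set of pairs
$(z,T)$ such that the solution of \eqref{ham} through $z$ is non-constant and
$T$-periodic. The $j$-th \emph{Lyapunov branch} $\mathcal B_j$ is the connected
component of $\mathcal F$ containing $(0,2\pi/\beta_j)$.
\end{definition}

\begin{theorem}\label{t1}
Let $n\ge6$, let $Q$ satisfy \textbf{(P)}, and let $R>0$. There is a smooth
strongly convex Hamiltonian $H$, equal to $Q$ near the origin and for $|z|\ge R$,
such that for every $j=1,\dots,n$:

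(i) $|z|<R$ for all $(z,T)\in\mathcal B_j$;

(ii) $T$ is the minimal period of $z$ whenever $(z,T)\in\mathcal B_j$ and $z\neq0$;

(iii) $T$ is unbounded on $\mathcal B_j$.

\noindent
Properties (i)--(iii) also hold for every smooth Hamiltonian which has a critical
point at $0$ and is sufficiently $C^2$-close to $H$ on the ball $|z|\le R$.
\end{theorem}

We deduce this from a statement on Reeb flows. A convex hypersurface surrounding
the origin carries the contact form $\frac12\omega(z,\cdot)$. We transfer its Reeb
vector field to the unit sphere $S^{2n-1}$ by radial projection. The ellipsoid
$\{Q=1\}$ meets the coordinate axes in $n$ nondegenerate closed orbits of sign $+1$.

\begin{theorem}\label{t2}
Let $n\ge6$ and let $Q$ satisfy \textbf{(P)}. There exist $\varepsilon>0$ and a
smooth family $\Sigma_\lambda$, $\lambda\in[0,1]$, of closed hypersurfaces of
positive curvature surrounding the origin, equal to $\{Q=1\}$ for $\lambda$ near
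$0$ and $1$, whose Reeb fields $X_\lambda$ have the following property. Let $X'$ be
any smooth family of vector fields on $S^{2n-1}$ with
\[
\max_\lambda\|X'_\lambda-X_\lambda\|_{C^0}<\varepsilon,\qquad
\|X'_0-X_0\|_{C^1}<\varepsilon,
\]
and let $\gamma_1,\dots,\gamma_n$ be the orbits of $X_0'$ which continue the axis
orbits. Then $\mathcal O(X')$ has an open and closed subset $\mathcal S$ such that:

(i) the slice of $\mathcal S$ at $\lambda=0$ consists of
$\gamma_1,\dots,\gamma_n$, and the slice at $\lambda=1$ is empty;

(ii) all elements of $\mathcal S$ are simple;

(iii) the period is unbounded on the connected component of each $\gamma_j$.
\end{theorem}

\begin{corollary}
For $n\ge6$, there is a homotopy of Reeb fields on the standard contact sphere
$S^{2n-1}$ such that every sufficiently $C^0$-close homotopy of vector fields with
the same ends has a sky catastrophe. Hence Conjecture~1 of \cite{S17} is false.
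\end{corollary}

\begin{remark}
The branch $\mathcal B_j$ is the whole component provided by \cite{AY}, including
any secondary branches attached to it. We make no claim about the components of the
points $(0,2\pi k/\beta_j)$ with $k\ge2$, which contain the subharmonics. The
restriction $n\ge6$ comes from the method, and we do not decide the cases
$2\le n\le5$.
\end{remark}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{proof}

The argument has the following steps:

(a) we extend convex data from a compact set of orbits, and replace a family of
orbits by a regular arc;

(b) we build a convex model of a homoclinic tangency;

(c) we join two copies of the model so that one homoclinic orbit gains $n$ turns;

(d) we attach the axis orbits to the resulting long periodic orbits and show that
they form an open and closed set.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{ext}
Let $S\subset[0,1]\times\C^n$ be compact, with slices $S_\lambda$ containing at
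least two points. Let $g_\lambda(z)$ be smooth near $S$. Suppose that on
$S_\lambda$ the function $g_\lambda$ vanishes and has a positive definite Hessian,
and that
\begin{equation}\label{support}
\langle\nabla g_\lambda(x),y-x\rangle<0
\quad\text{for distinct } x,y\in S_\lambda .
\end{equation}
Then there is a path $f_\lambda$ which coincides with $g_\lambda$ near $S$.
\end{lemma}

\begin{proof}
Fix $\lambda_0$. There are a compact neighborhood $K$ of $S_{\lambda_0}$ and $c>0$
such that, for $\lambda$ near $\lambda_0$,
\[
g_\lambda(y)\ge g_\lambda(x)+\langle\nabla g_\lambda(x),y-x\rangle+c|y-x|^2,
\qquad x,y\in K .
\]
For nearby $x,y$ this is Taylor's formula, and for the other pairs it follows from
\eqref{support} by compactness. Let $\hat g_\lambda(y)$, $y\in\C^n$, be the maximum
of the right-hand side over $x\in K$. Then $\hat g_\lambda-c|y|^2$ is convex, and
$\hat g_\lambda=g_\lambda$ on $K$.

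A mollification $\tilde g$ of $\hat g$ in $(\lambda,y)$ has Hessian at least
$2c\,\Id$ in $y$, and it approximates $g$ in $C^2$ inside $K$. Let $\chi$ be
supported in the interior of $K$ and equal to $1$ near $S_{\lambda_0}$. For a fine
mollification, $\chi g+(1-\chi)\tilde g$ is strongly convex. A partition of unity
in $\lambda$ gives $f_\lambda$. Its minimum is negative because its gradient does
not vanish on $S_\lambda$.
\end{proof}

\begin{remark}\label{join}
Suppose that two admissible functions vanish on a union of orbits and have
positively proportional gradients there. The segment joining them is then a path
which preserves these orbits. We use this to prescribe the ends of the paths
given by Lemma~\ref{ext}.
\end{remark}

\begin{lemma}\label{local}
Let $W\subset\C^n$ be a submanifold with a nowhere vanishing tangent vector field
$Y$. Put $\nu=-iY$ and suppose that, for some $c>0$,
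\begin{equation}\label{conv}
\langle\nu(x),y-x\rangle\le-c|y-x|^2,\qquad x,y\in W .
\end{equation}
Then near any compact part of $W$ there is a smooth function $g$ such that, on $W$,
$g=0$, $\nabla g=\nu$ and the Hessian of $g$ is positive definite. The same holds
for smooth families.
\end{lemma}

\begin{proof}
By \eqref{conv}, $\nu$ is normal to $W$, so some $g$ has the required $1$-jet.
Taylor's formula and \eqref{conv} show that its Hessian is positive on $TW$. Add a
large multiple of the squared distance to $W$.
\end{proof}

The next lemma describes how a critical point can pass from a maximum to a minimum
without branching.

\begin{lemma}\label{zig}
There is a compactly supported smooth function $G(l,\zeta)$ on $\R\times\R^2$ such
that the equation $l\zeta+\nabla_\zeta G=0$ has a curve of regular solutions which
runs from $l=-\infty$ to $l=+\infty$ and coincides with $\zeta=0$ for large $|l|$.
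\end{lemma}

\begin{proof}
Write $\zeta=(x,y)$ and put $F=y(x^2+y^2-x-2)$. In polar coordinates
$(r,\phi)$, the equation $l\zeta+\nabla F=0$ is equivalent, for $r>0$, to
\[
l=-F_r/r,\qquad F_\phi=(x+1)(x^2+y^2-2x)=0 .
\]
The circle $x^2+y^2=2x$ misses the line $x=-1$. With the origin removed, it
therefore gives a curve of regular solutions. On this curve $l=y(1-2x)/x$, which
tends to $-\infty$ at one end and to $+\infty$ at the other.

Cut $F$ off outside the disk of radius $3$, and let $l_0$ exceed the norm of its
Hessian. Put $G=\chi(l)F$, where $0\le\chi\le1$ has compact support and equals $1$
on $[-l_0,l_0]$. For $|l|\ge l_0$ the equation has exactly one solution. It is
nondegenerate, and it is $\zeta=0$ where $\chi=0$. These solutions continue the
part of the curve with $|l|\le l_0$.
\end{proof}

\begin{lemma}\label{reg}
Let $n\ge4$. Suppose that a path $f_\lambda$, $\lambda\in[0,1]$, carries finitely
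many disjoint smooth families of orbits $c_\lambda$, each simple closed or
homoclinic to a smooth family of saddles $P_\lambda$. Suppose that in each family
$c_0$ and $c_1$ are split and have the same sign. Then there is a path with the
same ends in which each $c_0$ is joined to $c_1$ by a regular arc. Up to a
reparametrization, the new path has the same germ along $P_\lambda$, and the orbits
of the arcs are as close as we wish to the $c_\lambda$. The closed ones are simple.
\end{lemma}

\begin{proof}
All changes of the germ along the orbits will take place in small disjoint flow
boxes, so we treat one family. Make the path stationary near $[0,\frac13]$ and
$[\frac23,1]$. Near a point of $c_\lambda$ choose symplectic coordinates
$(t,h,\xi)$, $\xi\in\C^{n-1}$, depending smoothly on $\lambda$, in which
$f_\lambda=h$ and $c_\lambda=\{h=0,\ \xi=0\}$.

We arrange that on the two outer thirds the coordinates are constant and the linear
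problem is a direct sum over the planes $\xi_j$. For a closed orbit this means that
$M$ has the block form of Subsection~\ref{regular}. For a homoclinic orbit we
arrange that $L^s=i\R^{n-1}$ for all $\lambda$, and $L^u=\R^{n-1}$ on the outer
thirds.

Let $b_\lambda(t,\xi)$ be a \emph{non-negative} quadratic form in $\xi$, compactly
supported in $t$. Along the orbit, $f_\lambda+b_\lambda$ has the same gradient as
$f_\lambda$ and a positive definite Hessian. By Lemma~\ref{ext} and
Remark~\ref{join}, it is the germ of a path along the closures of our orbits, with
the given ends if $b_0=b_1=0$. The effect is to insert into the flow the linear map
$B_\lambda$ generated by $b_\lambda$.

\smallskip
\emph{Step 1: the middle third.} There is a loop $h_\lambda$ in $\Sp(2n-2)$,
$\lambda\in[\frac13,\frac23]$, based at $\Id$, whose insertion makes every
$c_\lambda$ nondegenerate.

For closed orbits, the symplectic matrices with a given nonzero sign of
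$\det(\Id-M)$ form a connected set \cite{CZ}. Join the two end monodromies by a
path $M'_\lambda$ in this set, and put $h_\lambda=M'_\lambda M_\lambda^{-1}$. For
homoclinic orbits, equality of the signs says that $L^u_\lambda$ is a loop of
\emph{oriented} Lagrangian subspaces. Since $SO(n-1)$ is connected, we can write
$L^u_\lambda=h_\lambda^{-1}\R^{n-1}$ with a loop $h_\lambda$ in $U(n-1)$.

The loop $h$ is homotopic to $\diag(e^{2\pi ids},1,\dots,1)$, $s\in[0,1]$, for some
$d\in\Z$. Hence there is a smooth family of paths $h_{\lambda,s}$ from $\Id$ to
$h_\lambda$ which is constant for $\lambda=\frac13$ and equals this diagonal loop
for $\lambda=\frac23$. For a large integer $N$, all the paths
$e^{2\pi iNs}h_{\lambda,s}$ are generated by positive quadratic forms. After a
change of time $s=s(t)$, we take these forms as $b_\lambda$. Then
$B_\lambda=h_\lambda$.

\smallskip
\emph{Step 2: the outer thirds.} Here we use the paths $\diag(e^{i\tau_js})$, with
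angles $\tau_j=\tau_j(\lambda)\ge0$. On the first third each $\tau_j$ increases
from $0$ to $2\pi N_j$, where $N_j=N$. On the last third it decreases from
$2\pi N_j$ to $0$, where $N_1=N+d$ and $N_j=N$ for $j>1$.

A rotation block degenerates $N_j$ times, each time with a two-dimensional kernel.
A hyperbolic block degenerates when $(a_j+1/a_j)\cos\tau_j=2$, and a homoclinic
block when $\cos\tau_j=0$. In these two cases there are $2N_j$ degenerations, each
with a one-dimensional kernel.

In the rotation case, choose the $\tau_j$ so that no two blocks degenerate at the
same time. In the other cases, choose them so that the blocks degenerate exactly in
pairs. This is possible because the total number of degenerations is even and, for
large $N$, no $N_j$ exceeds the sum of the others. We also require $\tau_j'\ne0$
inside each outer third.

Now $c_\lambda$ is nondegenerate except at finitely many values $\lambda_*$. At each
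of them the kernel has dimension two, and the form
$\Gamma=\frac12\sum_j\tau_j'(\lambda_*)|\xi_j|^2$, which generates the variation of
$B_\lambda$, is definite.

\smallskip
\emph{Step 3: removal of the branch points.} Write $\lambda=\lambda_*+\epsilon l$.
In the part of the flow box which follows the support of $b_\lambda$, add the
function
\begin{equation}\label{kick}
\epsilon\delta^2\kappa(t)\chi(h)\,G(l,\xi/\delta).
\end{equation}
Here $\int\kappa=1$, $\chi=1$ near $0$, and $\kappa,\chi,G$ have compact support.
The $C^2$-norm of \eqref{kick} in $z$ is $O(\epsilon)$, uniformly in small
$\delta$, so the functions remain admissible.

Rescale $\xi$ by $\delta$ and let $\delta\to0$. The equations for the orbit
converge, in $C^1$ on compact sets, to equations of the form
\begin{equation}\label{LS}
\Lambda v+\epsilon\, i\nabla(l\Gamma+G)(\Pi v)+O(\epsilon^2)=0 .
\end{equation}
For a closed orbit, $\Pi v=B_{\lambda_*}Mv$ and $\Lambda v=\Pi v-v$. For a
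homoclinic orbit, $v=(p,q)\in L^u\times L^s$, $\Pi v=B_{\lambda_*}p$ and
$\Lambda v=\Pi v-q$. In both cases $\Pi$ maps $\ker\Lambda$ isomorphically onto a
plane $Z$, and the range of $\Lambda$ is the $\omega$-orthogonal complement of $Z$.

Pair \eqref{LS} with $Z$ by means of $\omega$ and divide by $\epsilon$. Keep
unchanged the component of \eqref{LS} in the range of $\Lambda$. The new system is
smooth at $\epsilon=0$, where it says that $v\in\ker\Lambda$ and that $\Pi v$ is a
critical point of $(l\Gamma+G)|_Z$. In linear coordinates on $Z$ we have
$\Gamma=\pm|\zeta|^2/2$. Choose $G|_Z$ by Lemma~\ref{zig}, reversing $l$ if
necessary.

A compact piece of the regular curve of that lemma, extending beyond the support of
$G$ in $l$, persists for small $\epsilon$, and then for small $\delta$. Near its
ends it coincides with $c_\lambda$, by local uniqueness. Doing this at each
$\lambda_*$ gives the regular arc.
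\end{proof}

\subsection{A convex model of a homoclinic tangency}\label{model}

Write $\xi=u+is\in\C^2$ with $u,s\in\R^2$, and put
\[
A(u,s)=(4u,s/4),\qquad B=\{|u|\le\tfrac12,\ |s|\le2\}.
\]
Near the point $q$ with $u=(-1,0)$, $s=0$, put $x=u_1+1$ and consider the
symplectic map
\begin{equation}\label{global}
u'=(s_1+\mu-x^2,\ u_2),\qquad s'=(-x,\ 1+s_2).
\end{equation}
For $\mu=0$, both $Aq$ and the image of $q$ under \eqref{global} lie in the
connected open set $\C^2\setminus A(B)$. A symplectic germ between two points of
this set extends to a Hamiltonian diffeomorphism compactly supported in it. The
dependence on $\mu$ is a translation, which can be cut off. So, for
$|\mu|\le\mu_1$ with $\mu_1$ small, there are such diffeomorphisms $\psi_\mu$ for
which $\Psi_\mu=\psi_\mu\circ A$ equals $A$ on $B$ and equals \eqref{global} near
$q$.

On a large ball, $\Psi_\mu$ is the time-$2\pi$ map of a compactly supported
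$2\pi$-periodic Hamiltonian $G_\mu(\theta,\xi)$. We generate first $A$ and then
$\psi_\mu$, so that $G_\mu=-\kappa(\theta)\,u\cdot s$ near $\xi=0$. For
$(z_1,w)\in\C\times\C^2$ and $\theta=\arg z_1$, define
\[
f_\mu=\tfrac12|z_1|^2+\tfrac N2|w|^2
+\chi(|z_1|^2/C)\,G_\mu(\theta,e^{-iN\theta}w)-C,
\]
where $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$.

The second derivatives in $w$ of the term containing $G_\mu$ are bounded
independently of $N$ and $C$. For fixed $N$, its other second derivatives are
$O(C^{-1/2})$. Taking the integer $N$ large and then $C$ large, we make $f_\mu$
admissible on $\C^3$. Let $S_\mu$ be the part of $\{f_\mu=0\}$ on which $\xi=e^{-iN\theta}w$ lies
in a fixed ball containing the support of $G_\mu$. We may assume that $\chi=1$ near
$S_\mu$. The flow there is
\[
\dot\theta=1,\qquad\dot\xi=i\nabla_\xi G_\mu .
\]

For a vector $k$ of $n-3$ integers $k_j\ge2$ and for $\eta\in\C^{n-3}$, put
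\[
q_k(\theta,\eta)=\tfrac12\sum_j
\bigl(k_j|\eta_j|^2-\mathrm{Im}(e^{-2ik_j\theta}\eta_j^2)\bigr).
\]
This form is positive definite. In the rotating coordinates
$e^{-ik_j\theta}\eta_j$, it generates $n-3$ planar saddle flows with exponents
$\pm1$. By Lemma~\ref{ext}, there is a path $F_\mu$ on $\C^3\times\C^{n-3}$ equal
to $f_\mu+q_k$ near $S_\mu\times\{0\}$. Its return map to $\theta=0$ is the product
of $\Psi_\mu$ and these saddles. The vector $k$ will be chosen in
Subsection~\ref{exchange}.

The circle $P=\{\xi=0,\ \eta=0\}$ is a saddle. The homoclinic orbits which pass
once near $q$ and otherwise meet $\theta=0$ in $B$ are given by
\begin{equation}\label{parabola}
\mu=x^2,\qquad u_2=0,\qquad\eta=0 .
\end{equation}
All of them are regular. For $x\ne0$ they are nondegenerate, with a sign which does
not depend on $k$. At $\mu=\mu_1$, denote by $c_a$ and $c_b$ the two orbits with
\[
x_a=(-1)^n\sqrt{\mu_1},\qquad x_b=-x_a .
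\]
They return to $P$ along the linearly independent stable directions
$s_a=(-x_a,1)$ and $s_b=(-x_b,1)$.

Next consider a closed orbit which passes once near $q$ and $m$ times through $B$,
and put $e=4^{-m}$. Then $\eta=0$, $u'=eu$ and $s=es'$. By \eqref{global}, these
orbits correspond to the small solutions $x$ of
\begin{equation}\label{closed}
\mu=x^2+2ex-e .
\end{equation}
The monodromy is a direct sum of a block in the $(u_1,s_1)$-plane, with trace
$-2x/e$, and $n-2$ hyperbolic blocks with positive eigenvalues. So if $|x|>e$, the
orbit is split and has the sign $(-1)^n\,\mathrm{sign}\,x$.

\subsection{Gaining turns along a homoclinic orbit}\label{exchange}

Put $f=f_{\mu_1}$ and $E=P\cup c_a\cup c_b\subset\C^3$. Define a bijection
$\varphi:E\to E$ as follows. It is the identity on $P\cup c_b$, and
\[
\varphi(c_a(t))=c_a(\tau(t)),
\]
where $\tau'>0$, $\tau(t)=t$ for $t\ll0$, and $\tau(t)=t+2\pi n$ for $t\gg0$.

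Let $L$ be the linear map of $\R^2$ with $Ls_b=s_b$ and $Ls_a=4^{-n}s_a$. On a thin
neighborhood $W$ of $P$ in $\{f=0\}$, the map
$(\theta,u,s)\mapsto(\theta,u,Ls)$ preserves the vector field and agrees with
$\varphi$ on $E\cap W$. We denote it by $\varphi$ too. For $\sigma\in[0,\pi/2]$,
define
\[
\Phi_\sigma(p)=\bigl(\cos\sigma\cdot p,\ \sin\sigma\cdot\varphi(p),\ 0\bigr)
\in\C^3\times\C^3\times\C^{n-6},\qquad p\in E\cup W .
\]
This is where $n\ge6$ is used. The image under $\Phi_\sigma$ of the vector field
$i\nabla f$ is $i\nu$, where
\[
\nu(p)=\bigl(\cos\sigma\,\nabla f(p),\
\sin\sigma\,\varrho(p)\nabla f(\varphi p),\ 0\bigr).
\]
Here $\varrho=\tau'$ on $c_a$ and $\varrho=1$ elsewhere. By the strong convexity of
$f$,
\begin{align}
\langle\nu(p),\Phi_\sigma(p')-\Phi_\sigma(p)\rangle
&=\cos^2\!\sigma\,\langle\nabla f(p),p'-p\rangle
+\sin^2\!\sigma\,\varrho(p)\langle\nabla f(\varphi p),\varphi p'-\varphi p\rangle
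\notag\\
&\le-c\,|\Phi_\sigma(p')-\Phi_\sigma(p)|^2 .\label{sum}
\end{align}

Apply Lemma~\ref{local} to $W_\sigma=\Phi_\sigma(W)$ near
$P_\sigma=\Phi_\sigma(P)$, and to the images of $c_a,c_b$ away from $P_\sigma$.
Patch the resulting functions by a partition of unity. They have the same $1$-jet
on $\Phi_\sigma(E)$, so the Hessian of the patched function there is a convex
combination of their Hessians. We obtain germs $g_\sigma$ which satisfy the
hypotheses of Lemma~\ref{ext} on $\Phi_\sigma(E)$.

We now make $P_\sigma$ a saddle. On a section $\theta=\mathrm{const}$ of $W$, the
form $\Phi_\sigma^*\omega$ pairs $u$ and $s$ by the invertible matrix
$\cos^2\!\sigma\,\Id+\sin^2\!\sigma\,L$. Thus the transverse linearized flow along
$P_\sigma$ splits into two symplectic summands. On the one tangent to $W_\sigma$,
the monodromy is $A$. The other is the bundle
\[
\mathcal N_\sigma=(TW_\sigma)^\omega/\R\,i\nu .
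\]
For $\sigma=0$, it is identified with the space of the coordinates
$z_4,\dots,z_n$. For $\sigma=\pi/2$, it is identified with the space of
$z_1,z_2,z_3,z_7,\dots,z_n$.

Choose a symplectic frame of $\mathcal N_\sigma$ over the cylinder formed by the
$P_\sigma$, equal to the coordinate frame at $\sigma=0$. After a homotopy, at
$\sigma=\pi/2$ it differs from the coordinate frame by
$\diag(e^{id\theta},1,\dots,1)$ for some $d\in\Z$. In this frame the flow on
$\mathcal N_\sigma$ has a quadratic Hamiltonian $q^\sigma$. Take
$k=(k_0,\dots,k_0)$ with $k_0\ge|d|+2$ so large that $q_k-q^\sigma$ is positive
definite for all $\sigma$.

Near $P_\sigma$, add to $g_\sigma$ a function which vanishes with its gradient on
$W_\sigma$, and whose Hessian there is non-negative and induces the form
$q_k-q^\sigma$ on $\mathcal N_\sigma$. The flow on $\mathcal N_\sigma$ is then
generated by $q_k$, so $P_\sigma$ is a saddle. At $\sigma=\pi/2$, in the coordinate
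frame, this flow is generated by $q_{k'}$ with $k'=(k_0+d,k_0,\dots,k_0)$.

Let $F_\mu$ be the model with the vector $k$. Let $F'_\mu$ be the model with the
vector $k'$ and with the first two factors $\C^3$ interchanged. Lemma~\ref{ext} and
Remark~\ref{join} give a path from $F_{\mu_1}$ to $F'_{\mu_1}$ which carries the
saddles and the two homoclinic orbits. The linear interpolations at the two ends
keep the saddle, since they change neither the $1$-jet on $W_\sigma$ near
$P_\sigma$ nor the flow on $\mathcal N_\sigma$. The orbits $c_a$ and $c_b$ end at
their copies in the second model, which have the same signs. By Lemma~\ref{reg}, we
may assume that they are joined to these copies by two disjoint regular arcs. We
call the result the \emph{exchange path}.

We record how turns are counted along this path. On the sets $\Phi_\sigma(E)$ there
are two circle-valued functions, $\theta(p)$ and $\theta'(p)=\theta(\varphi p)$.
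Extend them continuously to a neighborhood of the family, so that $\theta=\arg z_1$
at $\sigma=0$ and $\theta'=\arg z_4$ at $\sigma=\pi/2$. We take the regular arcs
inside this neighborhood. Then
\begin{equation}\label{gain}
\begin{gathered}
\theta'=\theta\text{ on the saddles, and the total increment of }\theta'-\theta
\text{ is}\\
2\pi n\text{ along the orbits of the arc }a,\qquad
0\text{ along those of the arc }b .
\end{gathered}
\end{equation}

\subsection{Isolation of the long periodic orbits}\label{isol}

Concatenate three paths: $F_\mu$ with $\mu$ increasing from $-\mu_1$ to $\mu_1$,
the exchange path, and $F'_\mu$ with $\mu$ decreasing from $\mu_1$ to $-\mu_1$. We
call them the \emph{left}, \emph{middle} and \emph{right} parts. Identify each zero
level with $S^{2n-1}$ by radial projection from the minimum point of the function,
and denote the resulting family of Reeb fields by $X$. In the rest of the proof,
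$X'$ denotes a family sufficiently $C^0$-close to $X$.

The two parabolas \eqref{parabola} and the two regular arcs form a closed curve
$\mathcal I$ of regular homoclinic orbits. Let $\mathcal K$ be the union of these
orbits and of the saddles $P_\lambda$, in the product of the parameter interval and
the sphere. This set is compact.

Mark on each orbit of $\mathcal I$ the point where it leaves a small tubular
neighborhood of $P_\lambda$ in the unstable manifold, chosen with boundary
transverse to the flow. Let $D$ be a thin compact hypersurface, transverse to $X$,
whose interior contains the curve of marked points and which meets $\mathcal K$
nowhere else.

Choose a small neighborhood $V$ of the saddles, disjoint from $D$, such that a
half-trajectory of $X$ staying in $\overline V$ lies in a local stable or unstable
manifold. There is $t_0$ such that each point of $\mathcal K\setminus V$ is within
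time $t_0-1$ of $D$. For a small open neighborhood $U$ of $\mathcal K$, with
$\overline U\cap\partial D=\emptyset$, we then have, by continuity:

\smallskip\noindent
$(*)$ if a trajectory of $X$ or $X'$ stays in $\overline U$ and misses $D$ for
$|t|\le t_0$, then its point at $t=0$ lies in $V$.

\smallskip
Call a closed orbit \emph{one-pass} if it lies in $\overline U$ and crosses $D$
exactly once per period. Such an orbit is simple. By $(*)$, it consists of a piece
of duration $2t_0$ close to an orbit of $\mathcal I$, and of a remainder in $V$.

\begin{lemma}\label{iso}
If $U$ is small, every complete trajectory of $X$ in $\overline U$ which crosses
$D$ at most once lies in $\mathcal K$. Moreover, there is $T_0$ such that one-pass
orbits of $X'$ with period at least $T_0$ do not meet $\partial U$.
\end{lemma}

\begin{proof}
A trajectory which misses $D$ stays in $V$ by $(*)$, so it is a saddle. A
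trajectory which crosses $D$ at $t=0$ only stays in $V$ for $|t|>t_0$. It is thus a
solution of the homoclinic equations close to $\mathcal I$. Since $\mathcal I$ is a
compact curve of regular solutions without endpoints, this solution belongs to
$\mathcal I$ when $U$ is small.

If the second assertion fails, there are families converging to $X$ in $C^0$, with
one-pass orbits which meet $\partial U$ and whose periods tend to infinity. A
subsequence converges to a complete trajectory of $X$ in $\overline U$ which meets
$\partial U$ and crosses $D$ at most once. This contradicts the first assertion.
\end{proof}

We attach the following labels to a one-pass orbit of $X'$. In the left and middle
parts, $m+1$ is the degree of $\theta$ on the orbit. In the middle and right parts,
$m'+1$ is the degree of $\theta'$. (In the left part $\theta=\arg z_1$, and in the
right part $\theta'=\arg z_4$.) These integers are locally constant.

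In the middle part, the orbit has \emph{type} $a$ or $b$ according to the arc which
it follows. In the left part, we define the type by the sign of $x$ at the passage
near $q$, provided that $x\ne0$: it is $a$ if $x$ has the sign of $x_a$, and $b$
otherwise. The two definitions agree at $\mu=\mu_1$. Since $\theta'-\theta$ stays
close to zero on $V$, \eqref{gain} gives
\begin{equation}\label{shift}
m'=m+n\ \text{ for type }a,\qquad m'=m\ \text{ for type }b .
\end{equation}

Choose a large integer $m_1$. In particular, we require that one-pass orbits with
$m>m_1-n$ or $m'>m_1-n$ have period greater than $T_0$. Put
\[
\mu_0=-\tfrac12\,4^{-m_1},
\]
and discard the part $\mu<\mu_0$ of the left path. Equation \eqref{closed} gives
three facts about $X$.

\begin{itemize}
\item[(a)] For $m\le m_1$ and $\mu\ge\mu_0$, there is no solution with $x=0$, since
this would require $\mu=-e<\mu_0$.
\item[(b)] For $m>m_1$ and $\mu=\mu_0$, there is no solution, since the right-hand
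side of \eqref{closed} is at least $-e-e^2>\mu_0$.
\item[(c)] For $m_1-n<m\le m_1$ and $\mu=\mu_0$, there is exactly one orbit
$\Gamma_m$ of type $a$. It has $|x|\ge\sqrt{e/2}-e>e$, so it is split and has sign
$+1$. It lies in $\C^3\times\{0\}$, and it is a one-pass orbit if $m_1$ is large.
\end{itemize}

Define $\mathcal S_1\subset\mathcal O(X')$ as the set of one-pass orbits which
satisfy:
\begin{center}
\begin{tabular}{ll}
in the left and middle parts: & $m>m_1$, or $m_1-n<m\le m_1$ and type $a$;\\
in the right part: & $m'>m_1$.
\end{tabular}
\end{center}
By \eqref{shift}, the two conditions agree where the middle and right parts meet.

\begin{lemma}\label{S1}
The set $\mathcal S_1$ is open and closed in $\mathcal O(X')$. Its slice at the
right end is empty. Its slice at $\mu=\mu_0$ consists of the closed orbits of
$X'$ which are close, in position and period, to the $n$ orbits $\Gamma_m$.
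\end{lemma}

\begin{proof}
Being a one-pass orbit is a closed condition. By Lemma~\ref{iso} and transversality
to $D$, it is also open among the orbits of period greater than $T_0$. The integers
$m,m'$ are locally constant, and so is the type in the middle part. In the left
part, the type matters only for $m\le m_1$. These orbits have bounded periods, so
they converge to orbits of $X$ as $X'\to X$. By (a) they have $x\ne0$. This proves
the first assertion.

At the right end, and at $\mu=\mu_0$ in the left part, the curve $\mathcal I$ has
no points. By Lemma~\ref{iso} and a limit argument as in its proof, the one-pass
orbits of $X'$ at $\mu=\mu_0$ have bounded periods. Hence they are close to
one-pass orbits of $X$, and (b), (c) describe the slice. At the right end, $U$ does
not meet $D$ if $U$ is small, so there are no one-pass orbits.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t2}}

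We first construct a path from $Q-1$ to $F_{\mu_0}$ which carries the $n$ axis
circles to the $n$ orbits $\Gamma_m$. Deform $Q$ linearly to $|z|^2/2$; the axis
circles persist. All orbits on the round sphere are closed, and their space
$\C P^{n-1}$ is connected and has dimension at least two. So we can move our $n$
circles, keeping them disjoint, to orbits $h_m$ in the plane of the coordinates
$z_4,z_5$.

Parametrize $\Gamma_m$ and $h_m$ by $\R/2\pi\Z$, proportionally to time, and
consider the $n$ disjoint circles
\[
\bigl(\sin\sigma\cdot\Gamma_m(t),\ \cos\sigma\cdot h_m(t),\ 0\bigr)
\in\C^3\times\C^2\times\C^{n-5},\qquad 0\le\sigma\le\pi/2 .
\]
The computation \eqref{sum} shows that their union satisfies \eqref{conv}.
Lemmas~\ref{local} and \ref{ext} and Remark~\ref{join} give the required path. The
orbits at its two ends are split and have sign $+1$, by \textbf{(P)} and (c). By
Lemma~\ref{reg}, we may assume that the axis circles are joined to the $\Gamma_m$
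by regular arcs of simple orbits.

Put this path in front of the path of Subsection~\ref{isol}. Translate each
function so that its minimum is at the origin. Finally, append the segment from the
last function to $Q-1$. The zero levels of the whole path are the hypersurfaces
$\Sigma_\lambda$.

Over the initial path, the regular arcs form a compact open subset of
$\mathcal O(X)$. Choose a relatively compact neighborhood of it, in the space of
triples $(\lambda,z,T)$, whose closure contains no other element of
$\mathcal O(X)$. As $X'\to X$ in $C^0$, the elements of $\mathcal O(X')$ in this
closure converge to the arcs. Hence, for small $\varepsilon$, they form an open and
closed set $\mathcal S_0$ over the initial path, and all of them are simple.

By Lemma~\ref{S1}, the sets $\mathcal S_0$ and $\mathcal S_1$ have the same slice
at $\mu=\mu_0$. So $\mathcal S=\mathcal S_0\cup\mathcal S_1$ is open and closed in
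$\mathcal O(X')$. It consists of simple orbits and does not meet the final segment.
Since $X'_0$ is $C^1$-close to $X_0$, the slice at $\lambda=0$ consists exactly of
$\gamma_1,\dots,\gamma_n$, each of sign $+1$. This proves (i) and (ii).

Suppose that the period is bounded on the component of $\gamma_j$. Then this
component is compact. A compact component of a locally compact Hausdorff space has
a compact open neighborhood, which we may take inside $\mathcal S$. By
\textbf{(A2)}, the index of this neighborhood is positive at $\lambda=0$ and zero at
$\lambda=1$. This contradicts \textbf{(A1)} and proves (iii). \qed

\begin{remark}\label{time}
The conclusion of Theorem~\ref{t2} remains true, with another $\varepsilon$, if $X$
is multiplied by a smooth positive function of $(\lambda,z)$. Indeed, one can
divide $X'$ by the same function. It also remains true after a diffeomorphic change
of the parameter.
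\end{remark}

\subsection{Completion of the proof of Theorem \ref{t1}}

Let $K_\lambda$ be the function, positively homogeneous of degree two, which equals
$1$ on $\Sigma_\lambda$. Put $K_\lambda=Q$ for $\lambda\notin[0,1]$. The Hessians
of the $K_\lambda$ are uniformly positive definite on $\C^n\setminus\{0\}$. For a
small $\delta>0$, define $H(z)$, $z\ne0$, by
\begin{equation}\label{implicit}
K_{\delta\log H}(z)=H ,
\end{equation}
and put $H(0)=0$. At any solution of \eqref{implicit}, the derivative of the
left-hand side with respect to $H$ is $O(\delta)$. So the solution is unique and
smooth. It equals $Q$ where $Q\le1$ and where $Q\ge e^{1/\delta}$.

The function $H_\rho(z)=\rho^{-2}H(\rho z)$ satisfies
$K_{\lambda+\delta\log H_\rho}(z)=H_\rho$ with $\lambda=2\delta\log\rho$. Near the
unit sphere it is therefore $O(\delta)$-close to $K_\lambda$ in $C^2$, uniformly in
$\rho$. Thus $H$ is strongly convex for small $\delta$, and
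$\{H=\rho^2\}=\rho\,\Sigma_{2\delta\log\rho}$.

Put $\rho_1=e^{1/(2\delta)}$. The statement of the theorem is invariant under the
rescaling $H\mapsto H_\rho$. So it suffices to prove it for one $R$ such that the
open ball of radius $R$ contains $\{H\le\rho_1^2\}$.

Let $\tilde H$ be $C^2$-close to $H$ on the closed ball, with
$\nabla\tilde H(0)=0$. We may assume that $\tilde H(0)=0$. The functions
$\tilde H_\rho$ extend smoothly to $\rho=0$, where they equal the quadratic part of
$\tilde H$. For $0\le\rho\le\rho_1$, project the Hamiltonian field on the level
$\{\tilde H_\rho=1\}$ (taken with $|\rho z|\le R$) radially to the unit sphere.
This gives a smooth family $X'_\rho$.

For $\tilde H=H$, this is the family $X$ of Theorem~\ref{t2}, up to a positive
factor and a change of the parameter. In general it is uniformly $C^1$-close to that
family. By Remark~\ref{time}, Theorem~\ref{t2} provides an open and closed set
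$\mathcal S\subset\mathcal O(X')$.

Undoing the projection and the scaling gives a continuous proper map
$\pi:\mathcal O(X')\to\C^n\times(0,\infty)$. It is injective for $\rho>0$, and its
image contains the part of $\mathcal F$ in the region bounded by the level
$\rho_1^2$. By \textbf{(P)}, which is an open condition, the fiber of $\pi$ over
the $j$-th bifurcation point is exactly the circle $\gamma_j$. So $\mathcal S$ is a
union of fibers of $\pi$.

By Lyapunov's theorem the $n$ bifurcation points belong to $\mathcal F$, so
$\pi(\mathcal S)\subset\mathcal F$. Since $\mathcal S$ does not meet the slice
$\rho=\rho_1$, the set $\pi(\mathcal S)$ is open and closed in $\mathcal F$. It
therefore contains every $\mathcal B_j$, which proves (i) and (ii). Finally,
$\mathcal B_j$ contains the image of the component of $\gamma_j$, which proves
(iii). \qed

\section{Examples}\label{examples}

\subsection{Hopf bifurcation}

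With $H$ from Theorem~\ref{t1}, consider
\[
\dot z=(\alpha+i)\nabla H(z),\qquad\alpha\in[-1,1].
\]
The eigenvalues $(\alpha\pm i)\beta_j$ of the linearization cross the imaginary
axis transversally at $\alpha=0$, and the origin is the only equilibrium. Since
$\dot H=\alpha|\nabla H|^2$, periodic orbits exist only for $\alpha=0$. So the
$\mathcal B_j$ are the global Hopf branches of this family.

The nonlinearity is compactly supported. The rescaling $H\mapsto H_\rho$ does not
change the bounds on the Hessian, so the nonlinearity satisfies a global linear
estimate whose constant is independent of $R$. Nevertheless the length of each
branch is less than $R$. Thus the smallness assumption on this constant in
\cite{HBR} cannot be replaced by convexity, although periodic orbits exist at every
positive energy.

\subsection{Polynomial Hamiltonians}

Approximate $H$ in $C^2$ on the ball $|z|\le3R$ by a polynomial $p$ with
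$\nabla p(0)=0$, and put
\[
\tilde H=p+\bigl(|z|^2/4R^2\bigr)^k .
\]
The added term is convex. As $k\to\infty$, it tends to zero in $C^2$ on $|z|\le R$,
while its Hessian dominates that of $p$ on $|z|\ge3R$. For a good approximation and
large $k$, we obtain a strongly convex polynomial Hamiltonian whose Lyapunov
branches satisfy (i)--(iii) of Theorem~\ref{t1}.

\subsection{Closed geodesics}

Let $\alpha_\lambda$ be the contact forms of Theorem~\ref{t2}. Choose a smooth
family of Riemannian metrics on $S^{2n-1}$ for which $X_\lambda$ has unit length
and is orthogonal to $\ker\alpha_\lambda$. Then $\alpha_\lambda$ is dual to
$X_\lambda$, and the identity $d\alpha_\lambda(X_\lambda,\cdot)=0$ says that the
orbits of $X_\lambda$ are geodesics. We obtain a smooth family of metrics on a
sphere, over a compact interval, with a connected set of simple closed geodesics of
unbounded length. In particular, the existence of metrics which make the orbits
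geodesic does not exclude the catastrophes considered by Fuller, even stable ones.

\begin{thebibliography}{99}

\bibitem{AY} J.~C. Alexander and J.~A. Yorke. Global bifurcations of periodic
orbits. \emph{Amer. J. Math.}, 100:263--292, 1978.

\bibitem{B} M.~Beck, J.~Knobloch, D.~J.~B. Lloyd, B.~Sandstede, and
T.~Wagenknecht. Snakes, ladders, and isolas of localized patterns.
\emph{SIAM J. Math. Anal.}, 41:936--972, 2009.

\bibitem{CM} S.-N. Chow and J.~Mallet-Paret. The Fuller index and global Hopf
bifurcation. \emph{J. Differential Equations}, 29:66--85, 1978.

\bibitem{CZ} C.~Conley and E.~Zehnder. Morse-type index theory for flows and
periodic solutions for Hamiltonian equations. \emph{Comm. Pure Appl. Math.},
37:207--253, 1984.

\bibitem{Fr} J.~Franks. Necessary conditions for stability of diffeomorphisms.
\emph{Trans. Amer. Math. Soc.}, 158:301--308, 1971.

\bibitem{FK} U.~Frauenfelder and O.~van Koert. \emph{The Restricted Three-Body
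Problem and Holomorphic Curves}. Birkh\"auser, 2018.

\bibitem{F52} F.~B. Fuller. Note on trajectories in a solid torus.
\emph{Ann. of Math.}, 56:438--439, 1952.

\bibitem{F67} F.~B. Fuller. An index of fixed point type for periodic orbits.
\emph{Amer. J. Math.}, 89:133--148, 1967.

\bibitem{GS} N.~K. Gavrilov and L.~P. Shilnikov. On three-dimensional dynamical
systems close to systems with a structurally unstable homoclinic curve.~I.
\emph{Math. USSR Sb.}, 17:467--485, 1972.

\bibitem{Gh} M.~Ghomi. Strictly convex submanifolds and hypersurfaces of positive
curvature. \emph{J. Differential Geom.}, 57:239--271, 2001.

\bibitem{Gi} V.~L. Ginzburg. Hamiltonian dynamical systems without periodic orbits.
arXiv:math/9811014.

\bibitem{HBR} E.~Hooton, Z.~Balanov, and D.~Rachinskii. Guaranteed estimates for
the length of branches of periodic orbits for equivariant Hopf bifurcation.
arXiv:2002.03457.

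\bibitem{LM} F.~Lalonde and D.~McDuff. Positive paths in the linear symplectic
group. In \emph{The Arnold--Gelfand Mathematical Seminars}. Birkh\"auser, 1997.

\bibitem{MY} J.~Mallet-Paret and J.~A. Yorke. Snakes: oriented families of periodic
orbits, their sources, sinks, and continuation. \emph{J. Differential Equations},
43:419--450, 1982.

\bibitem{R} P.~H. Rabinowitz. Periodic solutions of Hamiltonian systems.
\emph{Comm. Pure Appl. Math.}, 31:157--184, 1978.

\bibitem{S17} Y.~Savelyev. Extended Fuller index, sky catastrophes and the Seifert
conjecture. arXiv:1703.07801.

\bibitem{S26} Y.~Savelyev. Geodesic string counting invariants and arithmetic of
multiplicities. arXiv:2608.02857.

\bibitem{TS} D.~V. Turaev and L.~P. Shilnikov. Blue sky catastrophes.
\emph{Dokl. Math.}, 51:404--407, 1995.

\bibitem{W} A.~Weinstein. Periodic orbits for convex Hamiltonian systems.
\emph{Ann. of Math.}, 108:507--518, 1978.

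\bibitem{WC} P.~D. Woods and A.~R. Champneys. Heteroclinic tangles and homoclinic
snaking in the unfolding of a degenerate reversible Hamiltonian--Hopf bifurcation.
\emph{Physica D}, 129:147--170, 1999.

\end{thebibliography}

\end{document}
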